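\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfs}[thm]{Definitions}
\numberwithin{equation}{section}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\A}{{\mathbf{A}}}
\newcommand{\algC}{{\mathbf{C}}}

\begin{document}

\title[Wiegold dichotomy from the cube identities]
{Wiegold Dichotomy for Algebras with a Cube Term:\\
\vspace{2mm}{\normalsize\rm a proof from the identities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{08A30 (08B05, 08B10)}
\keywords{Growth rate, Wiegold dichotomy, cube term, fork,
maximal subalgebra}

\begin{abstract}
Let $\A$ be an algebra with a $k$-cube term whose $k$-th power is
finitely generated. Kearnes, Kiss and Szendrei proved that $\A^n$ can
be generated by $O(n)$ elements, that $O(\log(n))$ elements suffice
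when $\A$ is perfect, and that these orders of growth are exact for
finite imperfect and finite perfect algebras, respectively. We give a
short proof that works directly with the cube identities and the term
condition. It needs no edge or parallelogram terms, no congruence
modularity and no commutator theory.
\end{abstract}

\maketitle

\section{Introduction}\label{intro_sec}

The \emph{growth rate} of an algebra $\A$ is the function $d_{\A}(n)$
that counts how many elements are needed to generate $\A^n$.
Wiegold showed in \cite{wiegold} that a nontrivial finite group has
logarithmic growth rate when it is perfect and linear growth rate when
it is not. Riedel \cite{riedel} carried the first statement over to
congruence uniform varieties, and Quick and Ru\v skuc
\cite{quick_ruskuc} carried both over to rings, modules, Lie algebras
and algebras over a field. Kearnes, Kiss and Szendrei \cite{kks2} then
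proved this \emph{Wiegold dichotomy} for all finite algebras with a
cube term.

Following \cite{bimmvw}, a term $F(x_1,\ldots,x_m)$ is a
\emph{$k$-cube term} for $\A$ if there is a $k\times m$ matrix of
variables, with no column consisting entirely of $x$'s, such that $\A$
satisfies $F(\wec{w})\approx x$ for every row $\wec{w}$. (These are the
``$0$-pointed'' cube terms of \cite{kks2}.) Maltsev terms and majority
terms are the cases
\[
F\begin{pmatrix}x&y&y\\ y&y&x\end{pmatrix}\approx
\begin{pmatrix}x\\ x\end{pmatrix}
\qquad\text{and}\qquad
F\begin{pmatrix}y&x&x\\ x&y&x\\ x&x&y\end{pmatrix}\approx
\begin{pmatrix}x\\ x\\ x\end{pmatrix}.
\]
The main theorem of \cite{kks2} allows $\A$ to be infinite. It assumes
that $\A$ has a $k$-cube term and that $\A^k$ is finitely generated,
and it concludes that $d_{\A}(n)\in O(n)$, with
$d_{\A}(n)\in O(\log(n))$ in the perfect case. We reprove it here as
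Theorem~\ref{main}, and obtain the dichotomy for finite algebras as
Corollary~\ref{main_cor}.

The proof in \cite{kks2}, which is the only one we know in this
generality, depends on a good deal of earlier theory. It uses the
passage from cube terms to parallelogram terms and the structure
theorem for critical relations \cite{parallelogram}, the congruence
modularity of varieties with a cube term \cite{bimmvw}, the theorem
that abelian algebras in modular varieties are affine
\cite{freese-mckenzie}, and the polynomial bound of \cite{kks1}.
Parts of the theorem can be reached in other ways. The linear bound can
be derived from \cite[Lemma~4.1]{amm}, once the cube term has been
converted to an edge term by \cite{bimmvw}. For Maltsev algebras, the
logarithmic bound can be derived from the higher commutator result of
Mayr and Ru\v skuc \cite[Theorem~4.1]{mayr_ruskuc}.

We use none of these results. We do keep the plan of \cite{kks2}, which
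is to sort the maximal subuniverses of $\A^n$ into two kinds and to
avoid one kind by a random choice of generators. The new step is
Lemma~\ref{key}. By three substitutions into $F$, it shows that a
maximal subuniverse has a rectangularity property at all but fewer than
$km$ coordinates. This is weaker than the parallelogram property, but
it is enough, because just two rectangular essential coordinates, along
with a third essential one, yield an abelian quotient of $\A$. The cost
is a larger implied constant in $O(\log(n))$, since we project onto
$km$ coordinates where \cite{kks2} projects onto $\max\{3,k\}$.
Everything needed is proved below, and citations serve only to give
credit.

\section{Preliminaries}\label{prelim_sec}

We write $[n]$ for $\{1,\ldots,n\}$, $\hat{a}$ for the constant tuple
with value $a$, and $\langle G\rangle$ for the subuniverse generated by
$G$. The tuple $\wec{x}[i\to b]$ is obtained from $\wec{x}$ by changing
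its $i$-th entry to $b$. One-element algebras have bounded growth rate,
so we assume throughout that $|A|>1$.

An algebra is \emph{abelian} if it satisfies the \emph{term condition}:
\[
t(\wec{a},\wec{c})=t(\wec{a},\wec{d})
\quad\Longrightarrow\quad
t(\wec{b},\wec{c})=t(\wec{b},\wec{d})
\]
for all terms $t$ and all tuples $\wec{a},\wec{b},\wec{c},\wec{d}$ of
the appropriate lengths. This is the meaning of the word in
\cite{freese-mckenzie} and \cite{kks2}. An algebra is \emph{perfect} if
its abelian homomorphic images all have one element.

The lower bounds for finite algebras are from \cite{kks1}, and the
second rests on a count of term operations due to Berman and McKenzie
\cite{berman_mckenzie}. They are needed only for
Corollary~\ref{main_cor}.

\begin{thm}\label{lower}
Let $\A$ be finite. Then $d_{\A}(n)\in\Omega(\log(n))$, and if $\A$ is
imperfect, then $d_{\A}(n)\in\Omega(n)$.
\end{thm}

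\begin{proof}
Let $n\geq 2$, and let $\A^n$ be generated by $g$ tuples. For $i\neq j$
the equation $x_i=x_j$ defines a proper subuniverse, so it fails for
some generator. Hence $n\leq |A|^g$.

Suppose that $\A$ has an abelian image $\algC$ with $q>1$ elements.
Then $\algC^n$ is $g$-generated, so $\algC$ has at least $q^n$ term
operations of arity $g$. Let $f$ be one of them, fix an element
$0\in C$, and put $f_i(\wec{x})=f(x_1,\ldots,x_i,0,\ldots,0)$. By the
term condition, $f_{i-1}(\wec{x})=f_{i-1}(\wec{x}')$ and $x_i=x_i'$
imply $f_i(\wec{x})=f_i(\wec{x}')$. Thus
$f_i(\wec{x})=h_i(f_{i-1}(\wec{x}),x_i)$ for some function
$h_i\colon C^2\to C$. The constant $f_0$ and the functions
$h_1,\ldots,h_g$ determine $f=f_g$, so $q^n\leq q^{1+gq^2}$, that is,
$n\leq 1+gq^2$.
\end{proof}

Now let $F$ be an $m$-ary $k$-cube term for $\A$. Replace every
variable other than $x$ in its matrix by $y$, and let
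$Y_j\subseteq[m]$ be the set of places where row $j$ has a $y$. Then
$Y_1\cup\cdots\cup Y_k=[m]$, and for all $j\in[k]$ and $a,b\in A$,
\begin{equation}\label{identities}
F(c_1,\ldots,c_m)=a
\quad\text{if $c_p=b$ for $p\in Y_j$ and $c_p=a$ for $p\notin Y_j$.}
\end{equation}
In particular $F$ is idempotent. Since $|A|>1$, no $Y_j$ is all of
$[m]$, so $k\geq 2$. The next lemma is the usual relational form of
these identities.

\begin{lm}\label{cube}
Let $\A$ have a $k$-cube term, let $R\leq\A^n$, let
$\wec{x},\wec{y}\in A^n$, and let $I_1,\ldots,I_k\subseteq[n]$ be
pairwise disjoint. For $S\subseteq[k]$, let $\wec{x}^S$ agree with
$\wec{y}$ on $\bigcup_{j\in S}I_j$ and with $\wec{x}$ elsewhere. If
$\wec{x}^S\in R$ for all nonempty $S$, then $\wec{x}\in R$.
\end{lm}

\begin{proof}
The sets $S_p=\{j : p\in Y_j\}$ are nonempty, and
$F(\wec{x}^{S_1},\ldots,\wec{x}^{S_m})=\wec{x}$. This equality holds on
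$I_j$ by (\ref{identities}), and in the remaining coordinates by
idempotence.
\end{proof}

For infinite $\A$ we also need to know that every finite power is
finitely generated, a fact first proved in \cite{kks1}.

\begin{lm}\label{fg}
If $\A$ has a $k$-cube term and $\A^k$ is finitely generated, then
there is a finite nonempty $B\subseteq A$ such that $B^n$ generates
$\A^n$ for all $n\geq 1$.
\end{lm}

\begin{proof}
Choose a finite nonempty $B$ with $\langle B^k\rangle=A^k$, and fix an
element $0\in B$. We show that each $\wec{x}\in A^n$ lies in
$\langle B^n\rangle$ by induction on the number of its entries
different from $0$. If there are fewer than $k$, then $\wec{x}$ takes
at most $k$ values. So for some $h\colon[n]\to[k]$ it lies in the image
of the homomorphism $\A^k\to\A^n$, $\wec{a}\mapsto\wec{a}\circ h$. This
homomorphism maps $B^k$ into $B^n$, so $\wec{x}\in\langle B^n\rangle$.
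If there are at least $k$, apply Lemma~\ref{cube} with
$\wec{y}=\hat{0}$ and with singletons $I_1,\ldots,I_k$ on which
$\wec{x}$ differs from $\hat{0}$.
\end{proof}

\section{Coordinates of maximal subuniverses}\label{max_sec}

No cube term is needed in this section.

\begin{dfs}
Let $R\leq\A^n$ and $i\in[n]$. The set of \emph{forks} of $R$ at $i$ is
\[
\theta_i=\theta_i(R)=
\{(r_i,b) : \wec{r}\in R \text{ and } \wec{r}[i\to b]\in R\}.
\]
It is a symmetric relation and a subuniverse of $\A^2$. For
$\sigma=\theta_i$ or $\sigma=A^2$, the set
\[
R[i,\sigma]=
\{\wec{r}[i\to b] : \wec{r}\in R \text{ and } (r_i,b)\in\sigma\}
\]
is a subuniverse of $\A^n$ containing $R$. The coordinate $i$ is
\emph{essential} if $R[i,A^2]\neq R$, and it is \emph{rectangular} if
$R[i,\theta_i]=R$.
\end{dfs}

Thus a tuple of $R$ stays in $R$ when an inessential coordinate is
changed arbitrarily, or when a rectangular coordinate is changed along
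a fork. The relations $\theta_i$ are the coordinate kernels of
\cite{parallelogram}. They are a variant of the forks used in
\cite{amm,bimmvw,bms}.

\begin{lm}\label{repair}
Let $M$ be a maximal subuniverse of $\A^n$, and let $\wec{x}\in A^n$.
\begin{enumerate}
\item[(1)] If $i$ is essential, then $\wec{x}[i\to z]\in M$ for some
$z\in A$.
\item[(2)] If $i$ is not rectangular, then $\wec{x}[i\to z]\in M$ for
some $z$ with $(x_i,z)\in\theta_i$.
\end{enumerate}
\end{lm}

\begin{proof}
Take $\sigma=A^2$ in (1) and $\sigma=\theta_i$ in (2). The subuniverse
$M[i,\sigma]$ properly contains $M$, so it is $A^n$ and contains
$\wec{x}$. As $\sigma$ is symmetric, this is the assertion.
\end{proof}

The next lemma takes the place of Lemma~2.3 and Theorem~2.5 of
\cite{parallelogram}. It is the term condition version of a familiar
argument about subdirect products of groups, in which one forms the
commutator of elements from two different projection kernels; compare
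\cite[Theorem~4.1]{mayr_ruskuc}.

\begin{lm}\label{abelian}
Let $M$ be a maximal subuniverse of $\A^n$. If the coordinates $1,2,3$
are essential and the coordinates $1,2$ are rectangular, then
$\theta_1$ is a congruence and $\A/\theta_1$ is a nontrivial abelian
algebra.
\end{lm}

\begin{proof}
View $A^n$ as $A\times A\times A^{n-2}$, and fix an element $0\in A$.
For each $a\in A$, apply Lemma~\ref{repair}~(1) to $(a,0,\hat{0})$, at
coordinate $3$ and at coordinate $2$. This gives tuples of the form
\[
a'=(a,0,*)\in M
\qquad\text{and}\qquad
a''=(a,*,\hat{0})\in M.
\]
In particular $\theta_1$ is reflexive. If $(a,v,\wec{w})$ and
$(b,v,\wec{w})$ lie in $M$ and $(b,c)\in\theta_1$, then
$(c,v,\wec{w})\in M$ by rectangularity, so $(a,c)\in\theta_1$. Hence
$\theta_1$ is transitive, and is a congruence. It is not $A^2$, because
$M[1,\theta_1]=M\neq M[1,A^2]$.

Let $t$ be an $(r+s)$-ary term. Evaluating
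$t(a_1',\ldots,a_r',c_1'',\ldots,c_s'')$ in $M$ shows that
\begin{equation}\label{triples}
\bigl(t(\wec{a},\wec{c}),\,P(\wec{c}),\,Q(\wec{a})\bigr)\in M
\quad\text{for all $\wec{a}\in A^r$ and $\wec{c}\in A^s$,}
\end{equation}
where $P(\wec{c})$ does not depend on $\wec{a}$ and $Q(\wec{a})$ does
not depend on $\wec{c}$. Suppose that
$(t(\wec{a},\wec{c}),t(\wec{a},\wec{d}))\in\theta_1$. By
(\ref{triples}) and the rectangularity of coordinate~$1$, $M$ contains
\[
\bigl(t(\wec{a},\wec{d}),P(\wec{c}),Q(\wec{a})\bigr)
\quad\text{and}\quad
\bigl(t(\wec{a},\wec{d}),P(\wec{d}),Q(\wec{a})\bigr),
\]
so $(P(\wec{c}),P(\wec{d}))\in\theta_2$. Now let $\wec{b}\in A^r$. By
(\ref{triples}) and the rectangularity of coordinate~$2$, $M$ contains
\[
\bigl(t(\wec{b},\wec{c}),P(\wec{d}),Q(\wec{b})\bigr)
\quad\text{and}\quad
\bigl(t(\wec{b},\wec{d}),P(\wec{d}),Q(\wec{b})\bigr),
\]
so $(t(\wec{b},\wec{c}),t(\wec{b},\wec{d}))\in\theta_1$. This is the
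term condition for $\A/\theta_1$.
\end{proof}

\section{Rectangularity from the cube identities}\label{rect_sec}

We now show that, in the presence of a cube term, a tuple outside a
subuniverse cannot satisfy the conclusion of Lemma~\ref{repair}~(2) at
many coordinates.

\begin{lm}\label{key}
Let $\A$ have an $m$-ary $k$-cube term $F$, let $R\leq\A^n$, and let
$\wec{x}\in A^n$. Suppose that for each of $km$ distinct coordinates
$i$ there is an element $z_i$ with $\wec{x}[i\to z_i]\in R$ and
$(x_i,z_i)\in\theta_i(R)$. Then $\wec{x}\in R$.
\end{lm}

\begin{proof}
Divide these coordinates into blocks $I_1,\ldots,I_k$ of size $m$. If
$i$ is the $p$-th member of its block, put
\[
y_i=F(x_i,\ldots,x_i,z_i,x_i,\ldots,x_i),
\quad\text{with $z_i$ in place $p$.}
\]
Outside the blocks put $y_i=x_i$. By Lemma~\ref{cube}, whose notation
we use, it suffices to show that $\wec{x}^S\in R$ for all nonempty
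$S\subseteq[k]$.

For singletons this is immediate: if $I_j=\{i_1<\cdots<i_m\}$, then
\[
\wec{x}^{\{j\}}=
F\bigl(\wec{x}[i_1\to z_{i_1}],\ldots,\wec{x}[i_m\to z_{i_m}]\bigr)
\in R.
\]
If $j\in S$, then $\wec{x}^S$ arises from $\wec{x}^{\{j\}}$ by changing
further entries $x_i$ to $y_i$, one at a time. So it remains to show
that, for each $i$ in a block,
\begin{equation}\label{move}
\wec{r}\in R \text{ and } r_i=x_i
\quad\Longrightarrow\quad
\wec{r}[i\to y_i]\in R.
\end{equation}

Let $i$ be the $p$-th member of its block, and choose $\ell$ with
$p\in Y_\ell$. Since $(x_i,z_i)$ is a fork, there is a $\wec{u}\in R$
with $u_i=x_i$ and $\wec{u}[i\to z_i]\in R$. Apply $F$ with
\[
\wec{u}[i\to z_i] \text{ in place } p,\qquad
\wec{u} \text{ in the places of } Y_\ell\setminus\{p\},\qquad
\wec{r} \text{ elsewhere.}
\]
In a coordinate $h\neq i$ the arguments are $u_h$ on $Y_\ell$ and $r_h$
off $Y_\ell$, so the value is $r_h$ by (\ref{identities}). In
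coordinate $i$ the arguments are $z_i$ in place $p$ and $x_i$ in all
other places, so the value is $y_i$. This proves (\ref{move}).
\end{proof}

Implication (\ref{move}) is an analogue, for an arbitrary cube term, of
the transfer of derived forks in \cite{bms}, which goes back to
\cite{bimmvw}. It can also be read as an absorption property in the
sense of Barto and Kozik \cite{barto_kozik}.

We can now sort the maximal subuniverses. The following statement plays
the role of \cite[Theorem~4.4]{kks2}.

\begin{thm}\label{two_kinds}
Let $\A$ have an $m$-ary $k$-cube term. Every maximal subuniverse $M$
of $\A^n$ has at least one of the following properties.
\begin{enumerate}
\item[($\pi$)] $M$ has at most $km$ essential coordinates.
\item[($\theta$)] For some $i$, the relation $\theta_i(M)$ is a
congruence of $\A$ with a nontrivial abelian quotient.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\wec{x}\in A^n\setminus M$. By Lemmas~\ref{repair}~(2) and
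\ref{key}, at most $km-1$ coordinates of $M$ fail to be rectangular. If
($\pi$) fails, then there are at least $km+1\geq 3$ essential
coordinates, and at least two of them are rectangular. After
renumbering the coordinates, Lemma~\ref{abelian} gives ($\theta$).
\end{proof}

\section{Small sets with surjective projections}\label{comb_sec}

Maximal subuniverses with property ($\pi$) are avoided just as in
\cite[Section~5]{kks2}, by the standard random construction of covering
arrays.

\begin{lm}\label{covering}
Let $B$ be a finite nonempty set and let $N\geq 1$ be fixed. For
$n\geq N$ there is a set $G\subseteq B^n$ of size $O(\log(n))$ that
projects onto $B^U$ for every $N$-element set $U\subseteq[n]$.
\end{lm}

\begin{proof}
Put $s=|B|$, and choose $g$ tuples from $B^n$ uniformly and
independently. There are at most $(ns)^N$ pairs consisting of a set $U$
and a member of $B^U$. So the probability that some member of some
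$B^U$ is missed is at most
\[
(ns)^N(1-s^{-N})^g\leq \exp\bigl(N\ln(ns)-gs^{-N}\bigr),
\]
which is less than $1$ as soon as $g>Ns^N\ln(ns)$.
\end{proof}

\section{The dichotomy for growth rates}\label{growth_sec}

The two results below are Theorem~6.1 and Corollary~6.2 of \cite{kks2}.

\begin{thm}\label{main}
Let $\A$ be an algebra with a $k$-cube term such that $\A^k$ is
finitely generated. Then $d_{\A}(n)\in O(n)$. If $\A$ is perfect, then
moreover $d_{\A}(n)\in O(\log(n))$.
\end{thm}

\begin{proof}
Let $m$ be the arity of the cube term, let $B$ be as in
Lemma~\ref{fg}, fix $0\in B$, and let $n\geq km$. Since $\A^n$ is
finitely generated, Zorn's Lemma shows that a subset lying in no
maximal subuniverse generates $\A^n$. Let $G_\pi\subseteq B^n$ be given
by Lemma~\ref{covering} with $N=km$, and let
\[
G_\theta=\{\hat{0}[i\to b] : i\in[n],\ b\in B\}.
\]
Then $|G_\pi|\in O(\log(n))$ and $|G_\theta|\leq|B|\,n$. Let $M$ be a
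maximal subuniverse of $\A^n$.

If $M$ has property ($\pi$), then $G_\pi\not\subseteq M$. Indeed,
choose a $km$-element set $U$ containing all essential coordinates of
$M$. If $M$ contained $G_\pi$, then its projection to $U$ would contain
$\langle B^U\rangle=A^U$. The entries outside $U$ can be changed
freely, so we would have $M=A^n$.

If $M$ has property ($\theta$), then $G_\theta\not\subseteq M$.
Otherwise every $\theta_i(M)$ would contain $\langle B^2\rangle=A^2$,
and none could have a nontrivial quotient.

By Theorem~\ref{two_kinds}, the set $G_\pi\cup G_\theta$ therefore
generates $\A^n$. If $\A$ is perfect, then property ($\theta$) never
occurs, and $G_\pi$ alone generates $\A^n$.
\end{proof}

\begin{cor}\label{main_cor}
A finite algebra with more than one element and with a cube term has
growth rate in $\Theta(\log(n))$ if it is perfect, and in $\Theta(n)$
if it is not.
\end{cor}

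\begin{proof}
All finite powers of such an algebra are finite, so Theorem~\ref{main}
applies. Its bounds match those of Theorem~\ref{lower}.
\end{proof}

\end{document}
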